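# A short proof of the sharp moment–entropy inequality for symmetric log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madiman, Nayar and Tkocz proved that the uniform law minimizes entropy among symmetric log-concave laws on the line with a given $p$-th absolute moment, $0<p\le2$. We give a one-page proof, including the equality case. It rests on one differential identity for the entropy of the tails, and it uses no localization, compactness or approximation. The same identity gives the sharp constant for every $p>0$, confirming a conjecture of those authors.

## 1. Introduction

For a random variable $X$ with density $f$, write $h(X)=-\int f\log f$ and $\sigma_p(X)=(\mathbb E|X|^p)^{1/p}$. Logarithms are natural.

**Theorem 1** (Madiman–Nayar–Tkocz [8]). *Let $X$ have a symmetric log-concave density on $\mathbb R$, and let $0<p\le 2$. Then*
$$h(X)\ge\log\sigma_p(X)+\log\big[2(p+1)^{1/p}\big],$$
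*with equality if and only if $X$ is uniform.*

**Previous work.** Bounds with non-sharp constants are due to Bobkov and Madiman [3] and to Marsiglietti and Kostina [9].

The proof of Theorem 1 in [8] truncates the density and obtains a minimizer by compactness. It then uses the degrees-of-freedom method of Fradelizi and Guédon [6] to show that the minimizer is first constant and then exponential. The remaining two-parameter inequality is verified by differentiating exponential polynomials up to five times.

Białobrzeski and Nayar [2] extended the case $p=2$ to all Rényi entropies. They use the same reduction, followed by a partly computer-assisted calculation.

Without symmetry, Melbourne, Nayar and Roberto [10] proved $e^{2h(X)}\ge e^2\operatorname{Var}X$, again by this reduction, and the preprint [11] states the analogue in all dimensions. That bound does not give the constant $12$ of the symmetric case. I know of no earlier proof of Theorem 1 that avoids the reduction to extremal densities.

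**What is new.** Section 2 is a complete proof of Theorem 1 by one-variable calculus and Jensen's inequality. It removes both the reduction and the two-parameter inequality. Its only numerical inputs are $e^2>6$ and $\log2<3/4$.

Sections 3 and 4 are not needed for Theorem 1. Section 3 finds the sharp constant for all $p>0$ under a weaker hypothesis. In particular, the inequality of Theorem 1 holds exactly for $p\le p_*\approx2.615$, as suspected in the remark that follows the two-point inequality in [8]. Section 4 gives a short proof, by hand, of the key inequality of [2].

**Credit for the ingredients.** The entropy of a tail and the formula for its derivative are familiar in reliability theory [4]. Fradelizi, Gavalakis and Rapaport [5] use that formula to show that truncation decreases entropy. The bound $\delta\le1$ below is the known inequality $h\le1-\log\|f\|_\infty$ [3, 7]. Step 4 is Khinchine's representation of a monotone density as a mixture of uniform densities. All of these facts are proved below.

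## 2. Proof of Theorem 1

Put $Y=|X|$, so that $h(X)=h(Y)+\log2$. We must show that
$$(p+1)\,\mathbb EY^p\le e^{p\,h(Y)},\tag{1}$$
with equality only for uniform $Y$. If $Y$ is uniform on $[0,L]$, both sides equal $L^p$.

The density $f$ of $Y$ is nonincreasing and log-concave. It is positive and continuous on an interval $[0,L)$, where $L\le\infty$, and it vanishes beyond $L$. On $[0,L)$ define
$$T(x)=\int_x^Lf,\qquad m=\frac Tf,\qquad g(x)=-\frac1{T(x)}\int_x^Lf\log f,\qquad \delta=g+\log f .$$

**Step 1: $0\le\delta\le1$.** By log-concavity, $m(x)=\int_0^\infty \frac{f(x+t)}{f(x)}\,dt$ is nonincreasing. Since $f$ is also nonincreasing,
$$1\le\frac{f(x)}{f(y)}\le\frac{T(x)}{T(y)}\qquad(x\le y<L).\tag{2}$$
With the substitution $s=T(y)/T(x)$, this gives
$$0\le\delta(x)=\frac1{T(x)}\int_x^Lf(y)\log\frac{f(x)}{f(y)}\,dy\le\int_0^1\log\frac1s\,ds=1 .$$
Moreover, $\delta(0)>0$ unless $Y$ is uniform.

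**Step 2: the identity.** Let $A_k=T^{k+1}e^{kg}$. Then
$$A_0=T,\qquad A_k(0)=e^{k\,h(Y)},\qquad A_k=m\,e^{\delta}A_{k-1}.$$
Since $T'=-T/m$ and $g'=\delta/m$, we have
$$-A_k'=(k+1-k\delta)\,\frac{A_k}{m}=(k+1-k\delta)\,e^{\delta}A_{k-1}.\tag{3}$$

**Step 3: the case $p=2$.** For $0<t\le1$,
$$2e^{-t}<2-t,\qquad 3\min\{e^{-t},\,2e^{-2t}\}<3-2t,\tag{4}$$
and both are equalities at $t=0$. Indeed, the first left side is convex on $[0,1]$, and the second is convex on each of $[0,\log2]$ and $[\log2,1]$. So it suffices to check the endpoints, where (4) says that $e>2$, $\log2<3/4$ and $e^2>6$.

Let $M(x)=2\int_x^LT$, so that $\int_0^LM=2\int_0^L yT(y)\,dy=\mathbb EY^2$. We bound $M$ in two ways.

- By (3) and (4), $-A_1'=(2-\delta)e^\delta T\ge2T$. Integrating and using $A_1\ge0$ gives $M\le A_1$.
- Since $m$ is nonincreasing, $M(x)=2\int_x^Lmf\le2m(x)T(x)$. That is, $M\le2e^{-\delta}A_1$.

Hence, by (4) and (3) again,
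$$3M\le3\min\{1,\,2e^{-\delta}\}\,A_1\le(3-2\delta)\,e^\delta A_1=-A_2'.\tag{5}$$
Integrating and using $A_2\ge0$ gives
$$3\,\mathbb EY^2\le A_2(0)=e^{2h(Y)}.$$
If $Y$ is not uniform, then $\delta>0$ near $0$ by continuity. There (5) is strict, so the last inequality is strict as well.

**Step 4: the case $p<2$.** For $t>0$, the set $\{f>t\}$ is empty or an interval starting at $0$. Let $R(t)$ be its length. By Fubini's theorem, $\int_0^\infty R^{q+1}\,dt=(q+1)\,\mathbb EY^q$ for $q\ge0$. In particular, $R(t)\,dt$ is a probability measure. Jensen's inequality and Step 3 give
$$(p+1)\,\mathbb EY^p=\int_0^\infty R^p\,R\,dt\le\Big(\int_0^\infty R^2\,R\,dt\Big)^{p/2}=(3\,\mathbb EY^2)^{p/2}\le e^{p\,h(Y)} .$$
The last inequality is strict unless $Y$ is uniform. This completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. The sharp constant for every $p>0$

The function $\log\Gamma(p+2)-p$ is strictly convex, vanishes at $0$, and is negative at $2$. It is positive at $11/4$, because log-convexity of $\Gamma$ gives
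$$\Gamma(19/4)\ge\Gamma(5)\,(19/4)^{-1/4}>16>e^{11/4}.$$
So it has a unique positive zero $p_*$, and $2<p_*<11/4$. Numerically, $p_*\approx2.615$.

**Theorem 2.** *Let $X$ be symmetric. Suppose that $Y=|X|$ has a nonincreasing density on $[0,\infty)$ and that $\mathbb P(Y>x)$ is log-concave in $x$. Then for every $p>0$,*
$$h(X)\ge\log\sigma_p(X)+\log2+\frac1p\log\min\Big\{p+1,\ \frac{e^p}{\Gamma(p+1)}\Big\}.$$
*Equality holds exactly for uniform laws if $p<p_*$, exactly for two-sided exponential laws if $p>p_*$, and exactly for these two families if $p=p_*$.*

By Step 1, every symmetric log-concave $X$ satisfies these hypotheses.

*Proof.* We keep the notation of Section 2. The tail $T$ is both convex and log-concave, so it has no corners in $(0,L)$. Thus $f$ can be taken continuous on $[0,L)$, with both $f$ and $m$ nonincreasing. Section 2 used only these properties, so all of it applies.

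For $x<y$ we have
$$0\le m(x)-m(y)\le\frac{T(x)-T(y)}{f(x)}\le y-x .$$
Hence $m$ is Lipschitz, and $\lambda:=-m'$ lies in $[0,1]$ almost everywhere. The functions differentiated below are therefore locally Lipschitz on $[0,L)$. Statements about their derivatives hold almost everywhere.

**The case $p=p_*$.** Let
$$B(x)=(p-1)\int_x^L(y-x)^{p-2}f(y)\,dy .$$
As in Step 3, we have two bounds:
$$B\le A_{p-2},\qquad B\le\Gamma(p)\,Tm^{p-2}=\Gamma(p)\,e^{-(p-2)\delta}A_{p-2}.\tag{6}$$
The first is (1) with exponent $p-2\in(0,1)$, applied to the density $t\mapsto f(x+t)/T(x)$ on $[0,\infty)$. This density satisfies our hypotheses and has entropy $g(x)+\log T(x)$. The second follows from the tail bound $T(x+t)\le T(x)e^{-t/m(x)}$, which holds because $\log T$ is concave.

Put $z=p(1-\delta)$. From $\delta=g+\log T-\log m$ we get $m\delta'=\delta-1+\lambda$, and so $mz'=z-p\lambda$. Identity (3) reads $-A_p'=(1+z)A_p/m$. Differentiating it and using $A_p/m^2=e^{2\delta}A_{p-2}$ gives
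$$A_p''=\big[1+z+z^2+\lambda(p-1-z)\big]\,e^{2\delta}A_{p-2}.$$
We claim that
$$A_p''\ge p(p+1)B,\quad\text{strictly where }0<\delta<1.\tag{7}$$

Suppose first that $z\le p-1$, so that $z<7/4$. The bracket is at least $1+z+z^2$. This is at least $e^z$, strictly if $z>0$, because $(e^z-1-z)/z^2$ is increasing and $e^{7/4}<93/16$. Since $e^p=\Gamma(p+2)$, the second bound in (6) gives
$$A_p''\ge e^{z+2\delta}A_{p-2}=\Gamma(p+2)\,e^{-(p-2)\delta}A_{p-2}\ge p(p+1)B .$$

Suppose next that $z>p-1$. Since $\lambda\le1$, the bracket is at least $p+z^2=p\,(1+p(1-\delta)^2)$. The function $e^{2t}(1+p(1-t)^2)$ equals $p+1$ at $t=0$. Its derivative $2e^{2t}(1-pt(1-t))$ is positive, because $p<4$. Hence $A_p''\ge p(p+1)A_{p-2}$, strictly if $\delta>0$. The first bound in (6) now completes the proof of (7).

Since $A_p\ge0$ and $A_p'\le0$, Taylor's formula gives, for $b<L$,
$$A_p(0)=A_p(b)-bA_p'(b)+\int_0^bxA_p''(x)\,dx\ge\int_0^bxA_p''(x)\,dx .$$
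By Fubini's theorem, $\int_0^LxB(x)\,dx=\mathbb EY^p/p$. Letting $b\to L$ and using (7), we obtain (1) for $p=p_*$.

The inequality is strict if $0<\delta(0)<1$. If $\delta(0)=0$, then $Y$ is uniform. If $\delta(0)=1$, then the right inequality in (2) is an equality for $x=0$ and all $y$. So $m$ is constant and $Y$ is exponential. Both laws give equality.

**The case $p<p_*$.** Repeat Step 4 with $p_*$ in place of $2$. Equality in Jensen's inequality forces $R$ to be constant where it is positive, which means that $Y$ is uniform.

**The case $p>p_*$.** We use the classical crossing argument for log-concave tails [1]. Choose $c>0$ with $\mathbb EY^{p_*}=\Gamma(p_*+1)\,c^{p_*}$. The case $p=p_*$ says that $c\le e^{h(Y)-1}$.

Let $D(y)=\mathbb P(Y>y)-e^{-y/c}$, so that $\int_0^\infty y^{p_*-1}D(y)\,dy=0$. The function $\log \mathbb P(Y>y)+y/c$ is concave and vanishes at $0$. So there is $y_0\in(0,\infty)$ with $D\ge0$ on $(0,y_0)$ and $D\le0$ on $(y_0,\infty)$. Therefore
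$$\mathbb EY^p-\Gamma(p+1)\,c^p=p\int_0^\infty y^{p_*-1}\big(y^{p-p_*}-y_0^{p-p_*}\big)D(y)\,dy\le0 .$$
Thus $\mathbb EY^p\le\Gamma(p+1)\,e^{p(h(Y)-1)}$, as required. Equality forces $D\equiv0$, and exponential laws do give equality. $\qquad\blacksquare$

## 4. Rényi entropies

Write $h_\alpha=\frac1{1-\alpha}\log\int f^\alpha$ for the Rényi entropy of a density $f$. Białobrzeski and Nayar [2] proved the following inequality for symmetric log-concave $X$. They derive their bounds for all orders from its single case $\alpha\approx1.241$, where the two terms of the minimum agree.

**Theorem 3.** *Under the hypotheses of Theorem 2, for $1<\alpha\le2$,*
$$e^{2h_\alpha(X)}\ge\min\{12,\ 2\alpha^{2/(\alpha-1)}\}\operatorname{Var}X .$$

*Proof.* Let $\beta=\alpha-1\in(0,1]$ and $S(x)=\int_x^Lf^\alpha$. By (2), $Tf^\beta/\alpha\le S\le Tf^\beta$. So the equation $1+\beta\eta=Tf^\beta/S$ defines a function $\eta$ with values in $[0,1]$. It plays the role of $\delta$.

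Put $\kappa=1-\lambda=-mf'/f\in[0,1]$. Logarithmic differentiation gives $m\eta'=(1+\beta\eta)(\eta-\kappa)$. Also $-(mT)'=(2-\kappa)T$. Hence
$$-\big((1+\eta)\,mT\big)'=\Big[2+\eta\big(1-\beta\eta-(1-\beta)\kappa\big)\Big]T\ge2T,$$
and integration gives $M\le(1+\eta)\,mT$.

Now let $A=T\,(T^\alpha/S)^{2/\beta}=Tm^2(1+\beta\eta)^{2/\beta}$, so that $A(0)=e^{2h_\alpha(Y)}$. Differentiating the first expression for $A$ gives
$$-A'=(3-2\eta)\frac Am\ge\psi(\eta)\,M,\qquad\text{where}\quad\psi(t)=\frac{(3-2t)(1+\beta t)^{2/\beta}}{1+t}.$$
On $[0,1]$, the derivative $\psi'$ has the sign of $1+(2-5\beta)t-4t^2$. This quadratic is concave and positive at $0$, so $\psi$ attains its minimum at an endpoint. Integrating, we get
$$e^{2h_\alpha(Y)}\ge\min\{3,\ \tfrac12\alpha^{2/\beta}\}\,\mathbb EY^2 .$$
Finally, $h_\alpha(X)=h_\alpha(Y)+\log2$. $\qquad\blacksquare$
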